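\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{defn}{Definition}

\newcommand{\tlb}{\underline{\theta}}
\newcommand{\tub}{\overline{\theta}}
\newcommand{\qopt}{q^{\mathrm{OPT}}}
\newcommand{\qbm}{q^{\mathrm{BM}}}
\newcommand{\qcap}{q^{\mathrm{CAP}}}
\newcommand{\ql}{\mathrm{q}_{\ell}}
\newcommand{\qbar}{\bar{\mathrm{q}}}
\newcommand{\Vl}{\underline{V}}
\newcommand{\Pl}{\underline{P}}
\newcommand{\Dl}{\underline{D}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\CSl}{\underline{\mathrm{CS}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}

\title{\bf Robust Procurement by an Exchange Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

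\begin{document}
\maketitle

\begin{abstract}
Mishra, Patil, and Pavan characterize the procurement mechanisms that a Bayesian designer chooses when only worst-case optimal mechanisms can be approved. Either a floor on the Baron-Myerson schedule suffices, or output must also be cut at intermediate costs. Their proof of the strongest form of this result uses infinite-dimensional Lagrange multipliers and ironing. I give a short elementary proof under the same assumptions, based on one incentive constraint and one exchange of output between types. It shows that the cut is strict at every intermediate cost, which is slightly more than was known. The same tools shorten their comparison of price and quantity regulation and weaken their condition for prices to dominate.
\end{abstract}

\section{Introduction}

A Bayesian buyer who faces a privately informed seller can, under the usual regularity condition, choose output one cost type at a time. This is no longer possible when the contract must also be acceptable to an authority that looks at the worst case. The authority's payoff at one cost depends on the rent left to that type, and hence on the output of all less efficient types.

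\citet{MPP}, henceforth MPP, study this problem. Their main theorem describes the solution. If the schedule of \citet{BM82}, raised to a floor, passes the worst-case test, then it is optimal. Otherwise two thresholds, both computed from primitives, divide the costs into three ranges. Low-cost types supply the Baron-Myerson output, intermediate types supply less, and high-cost types supply the floor. MPP state this in their Propositions 1 and 2, with a strict reduction on a set of positive measure. Section S.1 of their Supplement I strengthens the conclusion to a strict reduction at every point of an interval.

Their proof first reduces the worst-case test to majorization inequalities, using a four-case analysis of how welfare varies with cost. Six further lemmas lead to their Proposition 2. The pointwise statement then calls on a multiplier theorem of \citet{Lu97}, a sequence of auxiliary programs that satisfy a constraint qualification, the ironing theorem of \citet{T11}, and a study of the jumps of the ironed virtual cost.

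In this paper, I prove the whole theorem, including the pointwise statement, from two observations. The first is that the payment for any output is bounded by the incentive constraint of the type for which that output is efficient under the lowest demand. This gives the majorization inequalities and the properties of the lower threshold at once. The second is that, wherever a schedule touches the Baron-Myerson schedule, its last unit of output is worth nothing to the designer. Removing output there relaxes the worst-case test at a negligible cost per unit, and the slack can be spent on output that has positive value. An optimal schedule therefore cannot touch the Baron-Myerson schedule in the intermediate range. Beyond calculus, the argument uses only the envelope characterization of incentive compatibility.

I also reprove MPP's results on regulation, so that all five propositions in their main text are covered. Their sufficient condition for price regulation to dominate contains a constant that depends on the cost density and on the demand curves, and that is at least $1+\sqrt{2}$. A shorter argument replaces it by $2$.

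\medskip
\noindent\textbf{Organization}. After a review of earlier work, Section \ref{sec:model} recalls the model. Section \ref{sec:quantity} states the main theorem, as Propositions \ref{prop:floor} and \ref{prop:main}, and explains its proof. Section \ref{sec:price} treats regulation, and Section \ref{sec:conclusions} offers closing remarks. All proofs are in the Appendix.

\medskip
\noindent\textbf{Related literature}. The model and the propositions, apart from the two improvements just mentioned, are due to MPP. I know of no proof of their theorem other than their own. None of their results is assumed below, but I keep several of their ideas. The majorization form of the constraints is their Lemma 3. The truncation and the splice in Steps 1 and 3 of the main proof come from their Lemmas 6 and 9, and a similar truncation appears in \citet{MP}. The type-by-type comparisons that prove Propositions \ref{prop:floor}, \ref{prop:compare}, and \ref{prop:markups}(a), and that finish the proof of Proposition \ref{prop:price}, are essentially theirs. A special case of identity (\ref{eq:identity}) occurs in their Claim 1, for outputs below the efficient level. What I add is the unrestricted use of that identity, which replaces their Claim 2 and Lemma 5; the exchange in Step 4, which replaces their Lemma 11 and Section S.1; and the proof of Proposition \ref{prop:markups}(b).

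Type-dependent bounds on rents are usually handled by duality, following \citet{J00}. \citet{KMS21} solve linear programs under majorization constraints through extreme points, and \citet{KW26} solve a concave one with multipliers and ironing. See \citet{A26} for a recent extension of the ironing method. Moving a resource from a use with low marginal value to one with high marginal value is a classical device in finite allocation problems with nested constraints, a class surveyed by \citet{AS18}. Here the move must also preserve monotonicity and respect a nonlinear constraint at the lowest cost. Writing it as a mixture of two schedules takes care of both.

For other ways of selecting among worst-case optimal designs, see \citet{DP22} and \citet{K26}. For a different robust comparison of prices and quantities, see \citet{Kang26}.

\section{Model}
\label{sec:model}

\subsection{Environment}

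A seller produces $x\in[0,\qbar]$ units at cost $\theta x$ and privately knows $\theta\in\Theta=[\tlb,\tub]$, where $0<\tlb<\tub$. The buyer's value function lies in a set $\mathcal V$. Each $V\in\mathcal V$ has the form $V(x)=\int_0^xP(y)\dd y$, where the inverse demand $P\ge0$ is continuous, is strictly decreasing while positive, and tends to zero. The associated demand is $D(p)=P^{-1}(p)$ for $0<p\le P(0)$, and zero at higher prices. It satisfies $D(\tlb)<\qbar$. Consumer surplus at price $p$ is
\begin{equation}
\CS(p)\equiv\max_{x\ge0}\,[V(x)-px]=\int_p^\infty D(y)\dd y .
\label{eq:cs}
\end{equation}
One of the inverse demands, $\Pl$, lies weakly below all the others, and $\Pl(0)>\tub$. The corresponding objects are written $\Vl$, $\Dl$, and $\CSl$.

The designer conjectures a value function $V^\star\in\mathcal V$, with associated $P^\star$, $D^\star$, and $\CS^\star$, and a cost distribution $F^\star$ with a positive density $f^\star$ on $\Theta$. The virtual cost $z^\star(\theta)=\theta+F^\star(\theta)/f^\star(\theta)$ is continuous and strictly increasing, and $D^\star(z^\star(\tub))>0$. It follows that $f^\star(\theta)=F^\star(\theta)/(z^\star(\theta)-\theta)$ is continuous on $(\tlb,\tub]$, and that the Baron-Myerson schedule
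\[
\qbm(\theta)\equiv D^\star(z^\star(\theta))
\]
is continuous and strictly decreasing.

\subsection{Mechanisms}

A mechanism assigns to each reported cost an output $q(\theta)$ and a payment $t(\theta)$. I write it as $M=(q,u)$, where $u(\theta)=t(\theta)-\theta q(\theta)$ is the seller's rent. Throughout, a \emph{schedule} is a weakly decreasing function $q:\Theta\to[0,\qbar]$. By the envelope characterization \citep{BM82}, $M$ is incentive compatible (IC) and individually rational (IR) exactly when $q$ is a schedule and
\begin{equation}
u(\theta)=u(\tub)+\int_\theta^{\tub}q(y)\dd y\quad\text{for all }\theta,\qquad u(\tub)\ge0 .
\label{eq:envelope}
\end{equation}
Welfare under a value function $V$ and a cost distribution $F$ is $\int[V(q(\theta))-t(\theta)]\,F(\mathrm d\theta)$. By (\ref{eq:envelope}) and Fubini's theorem, welfare under $(V^\star,F^\star)$ equals $J(q)-u(\tub)$, where
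\[
J(q)\equiv\int_{\tlb}^{\tub}\big[V^\star(q(\theta))-z^\star(\theta)q(\theta)\big]f^\star(\theta)\dd\theta .
\]
The term in brackets is the virtual surplus. The functional $J$ is concave.

\subsection{Designer's problem}

The \emph{guarantee} $G(M)$ is the infimum of welfare over all $V\in\mathcal V$ and all distributions on $\Theta$. The \emph{shortlist} consists of the IC and IR mechanisms with the largest guarantee.

\begin{defn}
A mechanism is \textbf{robustly optimal} if it maximizes welfare under $(V^\star,F^\star)$ over the shortlist.
\end{defn}

\section{Robustly optimal mechanisms}
\label{sec:quantity}

Let $\ql\equiv\Dl(\tub)$ and $G^*\equiv\CSl(\tub)$. For a schedule $q$, define
\begin{align*}
R(\theta,q)&\equiv\Vl(q(\theta))-\theta q(\theta)-\int_\theta^{\tub}q(y)\dd y-G^*,\\
S(\theta,q)&\equiv\int_\theta^{\tub}\big[\Dl(y)-q(y)\big]\dd y .
\end{align*}
When $u(\tub)=0$, the number $R(\theta,q)$ is welfare in excess of $G^*$ at cost $\theta$ and the lowest demand. The number $S(\theta,q)$ is the rent that $q$ saves on type $\theta$ relative to the schedule $\Dl$. Finally, let
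\[
L(p,x)\equiv\CSl(p)-\big[\Vl(x)-px\big]=\int_p^{\Pl(x)}\big[\Dl(y)-x\big]\dd y
\]
be the deadweight loss from output $x$ at cost $p$. It is convex and nonnegative in $x$, and vanishes only at $x=\Dl(p)$. It is therefore increasing in $x$ to the right of $\Dl(p)$.

By (\ref{eq:cs}), $S(p,q)-L(p,x)=\Vl(x)-px-\int_p^{\tub}q(y)\dd y-G^*$. Hence, for any $\theta,p\in\Theta$,
\begin{equation}
R(\theta,q)=S(p,q)-L(p,q(\theta))+\int_\theta^p\big[q(\theta)-q(y)\big]\dd y .
\label{eq:identity}
\end{equation}
The last integral is what type $p$ loses by reporting $\theta$. Since $q$ is weakly decreasing, it is nonnegative whichever of $\theta$ and $p$ is larger. Taking $p=\theta$ gives
\begin{equation}
R(\theta,q)=S(\theta,q)-L(\theta,q(\theta))\le S(\theta,q).
\label{eq:RS}
\end{equation}
Choosing $p$ to minimize the deadweight loss gives a bound in the other direction.

\begin{lemma}[comparison type]
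\label{lem:comparison}
Let $q\ge\ql$ be a schedule, let $\theta\in\Theta$, and put $p=\max\{\Pl(q(\theta)),\tlb\}$. Then $p\in\Theta$ and
\[
R(\theta,q)\ \ge\ \int_\theta^p\big[q(\theta)-q(y)\big]\dd y+
\begin{cases}
S(p,q)&\text{if }p>\tlb,\\
R(\tlb,q)&\text{if }p=\tlb.
\end{cases}
\]
\end{lemma}

\begin{lemma}[shortlist]
\label{lem:shortlist}
The largest guarantee is $G^*$. An IC and IR mechanism $(q,u)$ attains it if and only if $u(\tub)=0$ and $R(\cdot,q)\ge0$ on $\Theta$. The latter condition implies $q(\tub)=\ql$, and is equivalent to
\begin{equation}
q\ge\ql,\qquad S(\cdot,q)\ge0\ \text{ on }\Theta,\qquad R(\tlb,q)\ge0 .
\label{eq:feasible}
\end{equation}
\end{lemma}

Call a schedule \emph{feasible} if it satisfies (\ref{eq:feasible}), and \emph{optimal} if it maximizes $J$ among feasible schedules. The robustly optimal mechanisms are those with an optimal schedule and $u(\tub)=0$.\footnote{An optimal schedule exists by the usual argument. The schedule $\Dl$ is feasible. By Helly's selection theorem, a maximizing sequence has a subsequence that converges at every point. Dominated convergence carries (\ref{eq:feasible}) and $J$ to the limit.}

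\subsection{When a quantity floor suffices}

Let $q^\star\equiv\max\{\qbm,\ql\}$, and let $M^\star$ be the mechanism with this schedule and $u(\tub)=0$. MPP call it Baron-Myerson-with-quantity-floor. Note that
\begin{equation}
q^\star(\tlb)=D^\star(\tlb)\ge\Dl(\tlb)>\ql .
\label{eq:top}
\end{equation}

\begin{proposition}[optimality of the floor]
\label{prop:floor}
$M^\star$ is robustly optimal if and only if
\begin{align*}
\int_{\tlb}^{\tub}q^\star(y)\dd y&\le\int_{\tlb}^{\tub}\Dl(y)\dd y-L(\tlb,q^\star(\tlb)),\\
\int_{\theta}^{\tub}q^\star(y)\dd y&\le\int_{\theta}^{\tub}\Dl(y)\dd y\qquad\text{for all }\theta\in\Theta .
\end{align*}
In that case every optimal schedule equals $q^\star$ on $(\tlb,\tub]$.
\end{proposition}

\subsection{Beyond the quantity floor}

Let $\theta^\star$ solve $\qbm(\theta^\star)=\ql$ if $\qbm(\tub)<\ql$, and let $\theta^\star=\tub$ otherwise. Let $\theta^m$ be the largest minimizer of the continuous function $R(\cdot,q^\star)$ on $\Theta$.

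\begin{proposition}[general case]
\label{prop:main}
If $M^\star$ is not robustly optimal, then $\theta^m<\theta^\star$, and the schedule $\qopt$ of every robustly optimal mechanism satisfies
\begin{align}
\qopt(\theta)&=\qbm(\theta)&&\text{for all }\theta\in(\tlb,\theta^m),\label{eq:low}\\
\qopt(\theta)&<\qbm(\theta)&&\text{for all }\theta\in(\theta^m,\theta^\star),\label{eq:middle}\\
\qopt(\theta)&=\ql&&\text{for all }\theta\in[\theta^\star,\tub].\label{eq:high}
\end{align}
\end{proposition}

This contains both of MPP's versions. Their Section S.1 proves the strict inequality on $(\theta^m,\min\{\theta^\star,\theta^{\star\star}\})$, where $\theta^{\star\star}$ is a cutoff above which $\qopt=\Dl$. Statement (\ref{eq:middle}) needs no such cutoff. When $\theta^\star=\tub$, their Proposition 2 asks for some $\theta^{\star\star}\in[\theta^m,\tub]$ such that $\qopt=\Dl$ on $[\theta^{\star\star},\tub]$ and $\qopt<\qbm$ on a subset of $(\theta^m,\theta^{\star\star})$ of positive measure. By (\ref{eq:middle}), every $\theta^{\star\star}>\theta^m$ with the first property has the second, and by (\ref{eq:high}), $\tub$ is one such point.

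The idea behind (\ref{eq:middle}) is the following. Suppose that an optimal schedule touches $\qbm$ at some $\tau\in(\theta^m,\theta^\star)$, and let $r$ be the first type from $\tau$ onward at which the constraint $S\ge0$ binds. The definition of $\theta^m$ implies that the schedule falls short of $q^\star$ somewhere before $r$. Restoring that output yields a fixed gain, and violates by a bounded amount only constraints that lie before $r$. A small cut around $\tau$ leaves slack in all of these constraints, at a cost per unit of slack that tends to zero. A mixture of the restored schedule and the cut schedule is then feasible and strictly better.

\section{Price and quantity regulation}
\label{sec:price}

\subsection{Price regulation}

Suppose now that the good is sold in a market whose demand is observed ex post. A \emph{price regulation} sets a price $p(\theta)$ and a payment $t(\theta,D)$, and the seller serves the demand at that price. Write $u(\theta,D)=t(\theta,D)-\theta D(p(\theta))$. The mechanism $(D\circ p,u(\cdot,D))$ must be IC and IR for every admissible $D$; its outputs need only be finite. The guarantee, the shortlist, and robust optimality are defined as before, now within the class of price regulations.

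\begin{proposition}[optimality of a price cap]
\label{prop:price}
The largest guarantee of a price regulation is $G^*$. Let $p^\star(\theta)=\min\{z^\star(\theta),\tub\}$. A regulation with prices $p^\star$ and rents $u(\theta,D)=u(\tub,D)+\int_\theta^{\tub}D(p^\star(y))\dd y$ is robustly optimal if $u(\tub,D^\star)=0$ and, for every admissible $D$ with consumer surplus $\CS$,
\begin{equation}
0\le u(\tub,D)\le\CS(\tub)-G^* .
\label{eq:toprent}
\end{equation}
Conversely, every robustly optimal price regulation has $p=p^\star$ on $(\tlb,\tub]$ and $u(\tub,D^\star)=0$.
\end{proposition}

Under the conjectured demand, an optimal price regulation thus trades
\[
\qcap\equiv D^\star\circ p^\star=\max\{\qbm,D^\star(\tub)\}.
\]

\subsection{Ranking the two instruments}

Quantity regulation refers to the mechanisms of Section \ref{sec:quantity}. It \emph{dominates} if $J(\qopt)\ge J(\qcap)$, and price regulation dominates if the reverse inequality holds. Dominance is \emph{strict} if the inequality is.

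\begin{proposition}[ranking]
\label{prop:compare}
(1) Quantity regulation dominates whenever $M^\star$ is robustly optimal, and strictly so if also $D^\star(\tub)>\Dl(\tub)$. (2) Price regulation dominates whenever $D^\star(\tub)=\Dl(\tub)$, and strictly so if also $M^\star$ is not robustly optimal.
\end{proposition}

Let $h=F^\star/f^\star$ be the markup, let $\delta=D^\star-\Dl$ be the demand gap, and let $\E$ denote expectation under $F^\star$.

\begin{proposition}[ranking by markups]
\label{prop:markups}
Suppose that, for some $0<k\le K$,
\[
k(p'-p)\le D^\star(p)-D^\star(p')\le K(p'-p)\qquad\text{whenever }\tlb\le p<p'\le P^\star(0).
\]
\begin{enumerate}
\item[(a)] If $h\ge\delta/k$ on $\Theta$, quantity regulation dominates, strictly if $\delta(\tub)>0$.
\item[(b)] If $2K\,\E[h^2]\le\E[h\delta]$, and in particular if $h\le\delta/(2K)$ on $\Theta$, price regulation strictly dominates.
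\end{enumerate}
\end{proposition}

For part (b), MPP assume $\inf\delta>0$ and $h\le\delta/(KN)$ on $\Theta$, where
\[
N=1+\frac{\sup\delta}{\inf\delta}\sqrt{\frac{2\sup f^\star}{\inf f^\star}}\ \ge\ 1+\sqrt2 .
\]
Their hypothesis therefore implies the one above.

\section{Conclusions}
\label{sec:conclusions}

The shape of robustly optimal procurement can be found without solving for the multipliers of the approval constraints. Three changes to an optimal schedule suffice: truncating it at $q^\star$, splicing it with $q^\star$, and mixing a splice with a local cut. Each change preserves monotonicity, so the question of which types are pooled never arises.

In the course of their proof, MPP also express intermediate output through an ironed virtual cost built from those multipliers. That formula is not part of their propositions, and the present argument neither uses nor yields it. I have not revisited the other topics in their supplements, such as weaker approval standards and restricted sets of cost distributions.

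\appendix
\section{Appendix}

Two elementary facts are used repeatedly.
\begin{enumerate}
\item[(F1)] The virtual surplus $V^\star(x)-z^\star(\theta)x$ increases strictly in $x$ up to $\qbm(\theta)$ and decreases strictly afterwards. Restricted to $x\ge\ql$, it has the same shape, with its peak at $q^\star(\theta)$.
\item[(F2)] Let $q$ be weakly decreasing and let $\phi$ be continuous on $\Theta$. If $q>\phi$ at some $\theta>\tlb$, then $q>\phi$ on a left neighborhood of $\theta$. If $q<\phi$ at some $\theta<\tub$, then $q<\phi$ on a right neighborhood of $\theta$.
\end{enumerate}

\subsection{Proofs of Section \ref{sec:quantity}}

\noindent\textbf{Proof of Lemma \ref{lem:comparison}.}
Since $q(\theta)\ge\ql$, we have $p\le\tub$, so (\ref{eq:identity}) applies. If $p>\tlb$, then $q(\theta)=\Dl(p)$ and $L(p,q(\theta))=0$. If $p=\tlb$, then $\Dl(\tlb)\le q(\theta)\le q(\tlb)$, and therefore
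\[
S(\tlb,q)-L(\tlb,q(\theta))\ge S(\tlb,q)-L(\tlb,q(\tlb))=R(\tlb,q).
\]
In both cases (\ref{eq:identity}) gives the claim.\hfill Q.E.D.

\medskip
\noindent\textbf{Proof of Lemma \ref{lem:shortlist}.}
The lowest value function is $\Vl$, and every point mass on $\Theta$ is admissible. Hence
\[
G(q,u)=G^*-u(\tub)+\inf_{\theta\in\Theta}R(\theta,q).
\]
By (\ref{eq:RS}), $R(\tub,q)=-L(\tub,q(\tub))\le0$ for every schedule, while $R(\cdot,\Dl)=0$. So the largest guarantee is $G^*$, and it is attained exactly when $u(\tub)=0$ and $R(\cdot,q)\ge0$. If $R(\cdot,q)\ge0$, then $L(\tub,q(\tub))=0$, so $q\ge q(\tub)=\ql$, and the rest of (\ref{eq:feasible}) follows from (\ref{eq:RS}). Conversely, (\ref{eq:feasible}) implies $R(\cdot,q)\ge0$ by Lemma \ref{lem:comparison}.\hfill Q.E.D.

\medskip
\noindent\textbf{Proof of Proposition \ref{prop:floor}.}
By (F1), $q^\star$ maximizes $J$ over all schedules $q\ge\ql$. It is therefore optimal if and only if it is feasible, which is what the two conditions say. In that case any optimal schedule equals $q^\star$ almost everywhere by (F1), hence on $(\tlb,\tub)$ by (F2). At $\tub$ both equal $\ql$.\hfill Q.E.D.

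\medskip
\noindent\textbf{Proof of Proposition \ref{prop:main}.}

\smallskip
\noindent\textbf{Step 1. Truncation.}
Let $q=\min\{\qopt,q^\star\}$. This is a schedule with $q\ge\ql$ and $S(\cdot,q)\ge S(\cdot,\qopt)$. By (\ref{eq:top}), also $L(\tlb,q(\tlb))\le L(\tlb,\qopt(\tlb))$. So $q$ is feasible. By (F1), it would be strictly better than $\qopt$ if the two differed on a set of positive measure. By (F2), then, $q=\qopt$ on $(\tlb,\tub]$. It thus suffices to prove the claims for $q$, which is optimal and satisfies
\[
\ql\le q\le q^\star\quad\text{on }\Theta .
\]
These bounds give (\ref{eq:high}) if $\theta^\star<\tub$, and Lemma \ref{lem:shortlist} gives it if $\theta^\star=\tub$.

\smallskip
\noindent\textbf{Step 2. The threshold $\theta^m$.}
By Proposition \ref{prop:floor}, $q^\star$ is infeasible, so $R(\theta^m,q^\star)<0$. Since $R(\theta,q^\star)=0$ whenever $q^\star(\theta)=\ql$, we have $q^\star(\theta^m)>\ql$. In particular, $q^\star$ is strictly decreasing near $\theta^m$. Put $p=\max\{\Pl(q^\star(\theta^m)),\tlb\}$, and note that $p<\tub$. Lemma \ref{lem:comparison} and (\ref{eq:RS}) give
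\[
R(\theta^m,q^\star)\ge\int_{\theta^m}^p\big[q^\star(\theta^m)-q^\star(y)\big]\dd y+R(p,q^\star).
\]
The integral is positive unless $p=\theta^m$. As $\theta^m$ is a minimizer, $p=\theta^m$. Thus $\theta^m<\tub$, which together with $q^\star(\theta^m)>\ql$ yields $\theta^m<\theta^\star$. Moreover, if $\theta^m>\tlb$, then $q^\star(\theta^m)=\Dl(\theta^m)$, and so
\begin{equation}
S(\theta^m,q^\star)=R(\theta^m,q^\star).
\label{eq:tight}
\end{equation}

\smallskip
\noindent\textbf{Step 3. Splicing.}
For $s\in(\tlb,\tub]$, let $q_s$ equal $q^\star$ on $[\tlb,s)$ and $q$ on $[s,\tub]$. It is a schedule because $q\le q^\star$, and $q_s\ge\ql$. By (F1) and (F2),
\begin{equation}
J(q_s)>J(q)\quad\text{unless }q_s=q .
\label{eq:gain}
\end{equation}
Passing from $q$ to $q_s$ changes neither $R$ nor $S$ at types $\theta\ge s$. For $\theta<s$,
\begin{equation}
R(\theta,q_s)=R(\theta,q^\star)-S(s,q^\star)+S(s,q).
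\label{eq:splice}
\end{equation}
If $\theta^m>\tlb$, take $s=\theta^m$. By (\ref{eq:tight}) and the definition of $\theta^m$, the right side of (\ref{eq:splice}) is nonnegative. So $q_{\theta^m}$ is feasible, and (\ref{eq:gain}) forces $q_{\theta^m}=q$. This proves (\ref{eq:low}).

\smallskip
\noindent\textbf{Step 4. The exchange.}
If (\ref{eq:middle}) fails, then $q(\tau)=\qbm(\tau)$ for some $\tau\in(\theta^m,\theta^\star)$. The function $S(\cdot,q)$ is continuous and vanishes at $\tub$. Let $r$ be its smallest zero in $[\tau,\tub]$. Since $r>\theta^m$ and $\theta^m$ is the largest minimizer of $R(\cdot,q^\star)$, (\ref{eq:splice}) and (\ref{eq:RS}) give
\[
R(\theta^m,q_r)=R(\theta^m,q^\star)-S(r,q^\star)\le R(\theta^m,q^\star)-R(r,q^\star)<0 .
\]
Hence $q_r\ne q$, that is, $q$ differs from $q^\star$ at some type below $r$. Fix $s$ strictly between that type and $r$. By (\ref{eq:gain}), $g\equiv J(q_s)-J(q)>0$. Fix also $A>0$ such that
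\begin{equation}
R(\tlb,q_s)\ge-A\qquad\text{and}\qquad S(\cdot,q_s)\ge-A\ \text{ on }[\tlb,s].
\label{eq:deficit}
\end{equation}

Next, for $\varepsilon>0$ with $I\equiv[\tau-\varepsilon,\tau+\varepsilon]\subset(\tlb,\theta^\star)$, define the cut
\[
q^\varepsilon(\theta)=
\begin{cases}
q(\theta)&\text{if }\theta<\tau-\varepsilon,\\
\min\{q(\theta),\qbm(\tau+\varepsilon)\}&\text{if }\theta\ge\tau-\varepsilon .
\end{cases}
\]
This is a schedule with $\ql\le q^\varepsilon\le q$. It equals $q$ outside $I$, because $q\le q^\star$. It is strictly below $q$ on $[\tau-\varepsilon,\tau]$, because $q\ge\qbm(\tau)$ there. The output removed, $m\equiv\int_I[q(\theta)-q^\varepsilon(\theta)]\dd\theta$, thus satisfies $0<m\le2\varepsilon\qbar$. Every unit $x$ removed from a type $\theta\in I$ has $x\ge\qbm(\tau+\varepsilon)$, so its marginal virtual surplus $P^\star(x)-z^\star(\theta)$ is at most $z^\star(\tau+\varepsilon)-z^\star(\tau-\varepsilon)$. Therefore
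\begin{equation}
J(q^\varepsilon)\ge J(q)-\eta m,\qquad\text{where }\ \eta\equiv\big[z^\star(\tau+\varepsilon)-z^\star(\tau-\varepsilon)\big]\max_If^\star ,
\label{eq:cost}
\end{equation}
and $\eta\to0$ as $\varepsilon\to0$. Furthermore, for all small $\varepsilon$,
\begin{equation}
R(\tlb,q^\varepsilon)\ge m\qquad\text{and}\qquad S(\cdot,q^\varepsilon)\ge m\ \text{ on }[\tlb,s].
\label{eq:slack}
\end{equation}
Indeed, the cut adds exactly $m$ to $R(\tlb,q)$, and to $S(\theta,q)$ for every $\theta\le\tau-\varepsilon$. This proves (\ref{eq:slack}) when $s<\tau$. When $s\ge\tau$, the choice of $r$ makes $S(\cdot,q)$ positive on $[\tau,s]$, and hence bounded away from zero on a fixed neighborhood of that interval. There we use $S(\cdot,q^\varepsilon)\ge S(\cdot,q)$ and $m\to0$.

Take $\varepsilon$ so small that (\ref{eq:slack}) holds and $A\eta<g$, and set
\[
\tilde q=\frac{A\,q^\varepsilon+m\,q_s}{A+m}.
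\]
This is a schedule with $\tilde q\ge\ql$. Since $S$ is affine and $R$ is concave in the schedule, (\ref{eq:deficit}) and (\ref{eq:slack}) give $R(\tlb,\tilde q)\ge0$ and $S(\cdot,\tilde q)\ge0$ on $[\tlb,s]$. On $[s,\tub]$, both $S(\cdot,q^\varepsilon)$ and $S(\cdot,q_s)$ are nonnegative. So $\tilde q$ is feasible. But the concavity of $J$ and (\ref{eq:cost}) give
\[
J(\tilde q)-J(q)\ge\frac{m\,(g-A\eta)}{A+m}>0,
\]
although $q$ is optimal. This contradiction proves (\ref{eq:middle}).\hfill Q.E.D.

\subsection{Proofs of Section \ref{sec:price}}

\noindent\textbf{Proof of Proposition \ref{prop:price}.}
At demand $\Dl$ and cost $\tub$, welfare is $G^*-L(\tub,\Dl(p(\tub)))-u(\tub,\Dl)$. So no guarantee exceeds $G^*$, and attaining $G^*$ requires $p(\tub)=\tub$. Since $\Dl\circ p$ is weakly decreasing, it then also requires $p\le\tub$ on $\Theta$.

Now take a regulation as in the statement. One exists, because $u(\tub,D)=0$ satisfies (\ref{eq:toprent}), and it is IC and IR for every $D$ by (\ref{eq:envelope}). Fix $D$ and $\theta$, and let $\pi=p^\star(\theta)\in\Theta$. Type $\pi$ does not gain by reporting $\theta$, so $t(\theta,D)\le\pi D(\pi)+u(\pi,D)$. Hence
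\[
V(D(\pi))-t(\theta,D)\ \ge\ \CS(\pi)-u(\pi,D)\ \ge\ \CS(\tub)-u(\tub,D)\ \ge\ G^*,
\]
where the middle inequality uses (\ref{eq:cs}) and $D(p^\star(y))\le D(y)$. The guarantee of this regulation is therefore $G^*$.

Any shortlisted regulation gives the designer $J(D^\star\circ p)-u(\tub,D^\star)$ and has $D^\star\circ p\ge D^\star(\tub)$. By (F1), this payoff is at most $J(\qcap)$, with equality exactly when $u(\tub,D^\star)=0$ and $D^\star\circ p=\qcap$ almost everywhere. The regulations in the statement attain the bound. For any other shortlisted regulation that does, (F2) gives $D^\star\circ p=\qcap$, and thus $p=p^\star$, on $(\tlb,\tub)$. Finally, $p(\tub)=\tub=p^\star(\tub)$.\hfill Q.E.D.

\medskip
\noindent\textbf{Proof of Proposition \ref{prop:compare}.}
\textbf{Part 1.} Since $\qcap\ge\ql$, (F1) gives $J(\qcap)\le J(q^\star)=J(\qopt)$. Near $\tub$ we have $z^\star>\tub$, so $\qcap=D^\star(\tub)>\qbm$ there. If also $D^\star(\tub)>\ql$, then $\qcap>q^\star$ on an interval, and the inequality is strict.

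\noindent\textbf{Part 2.} Here $\qcap=q^\star$, so $J(\qcap)\ge J(\qopt)$ by (F1). If $M^\star$ is not robustly optimal, (\ref{eq:middle}) makes the inequality strict.\hfill Q.E.D.

\medskip
\noindent\textbf{Proof of Proposition \ref{prop:markups}.}
\textbf{Part (a).} For every $\theta$, we have $\qbm(\theta)\le D^\star(\theta)-kh(\theta)\le\Dl(\theta)$. So $q^\star\le\Dl$, with equality at $\tlb$ by (\ref{eq:top}). Both conditions of Proposition \ref{prop:floor} hold, and Proposition \ref{prop:compare} applies.

\noindent\textbf{Part (b).} I compare any feasible $q$ with marginal-cost pricing, which trades $D^\star(\theta)$ and yields $J(D^\star)=\E[\CS^\star(\theta)-hD^\star(\theta)]$. By Fubini's theorem, $\E[h(\Dl-q)]=\E[S(\theta,q)]\ge0$. Adding this term to $J(q)$,
\begin{align*}
J(q)&\le\E\big[V^\star(q)-(\theta+2h)q+h\Dl(\theta)\big]\\
&\le\E\big[\CS^\star(\theta+2h)+h\Dl(\theta)\big]\\
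&\le\E\big[\CS^\star(\theta)-2hD^\star(\theta)+2Kh^2+h\Dl(\theta)\big]\\
&=J(D^\star)+\E\big[2Kh^2-h\delta\big]\ \le\ J(D^\star).
\end{align*}
The third line integrates $D^\star(\theta+y)\ge D^\star(\theta)-Ky$ over $0\le y\le2h$. This bound remains valid beyond $P^\star(0)$, where $D^\star$ is zero. Finally, $\qbm\le\qcap<D^\star$ on $(\tlb,\tub)$, so $J(D^\star)<J(\qcap)$ by (F1).\hfill Q.E.D.

{\small
\begin{thebibliography}{99}

\bibitem[Akhil and Sundaresan(2018)]{AS18}
Akhil, P.~T., and R. Sundaresan (2018): ``Algorithms for Separable Convex Optimization with Linear Ascending Constraints,'' \emph{S\=adhan\=a}, 43(9). See also arXiv:1608.08000.

\bibitem[Augias(2026)]{A26}
Augias, V. (2026): ``Ironing without Concavity,'' arXiv:2612.15823.

\bibitem[Baron and Myerson(1982)]{BM82}
Baron, D.~P., and R.~B. Myerson (1982): ``Regulating a Monopolist with Unknown Costs,'' \emph{Econometrica}, 50, 911--930.

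\bibitem[Dworczak and Pavan(2022)]{DP22}
Dworczak, P., and A. Pavan (2022): ``Preparing for the Worst but Hoping for the Best: Robust (Bayesian) Persuasion,'' \emph{Econometrica}, 90, 2017--2051.

\bibitem[Jullien(2000)]{J00}
Jullien, B. (2000): ``Participation Constraints in Adverse Selection Models,'' \emph{Journal of Economic Theory}, 93, 1--47.

\bibitem[Kambhampati(2026)]{K26}
Kambhampati, A. (2026): ``Lexicographic Robustness and the Efficiency of Optimal Mechanisms,'' arXiv:2604.06105.

\bibitem[Kang(2026)]{Kang26}
Kang, Z.~Y. (2026): ``Prices vs.\ Quantities: Robust Regulation,'' arXiv:2603.15832.

\bibitem[Kang and Watt(2026)]{KW26}
Kang, Z.~Y., and M. Watt (2026): ``Topping Up and Optimal Redistribution,'' arXiv:2606.28919.

\bibitem[Kleiner, Moldovanu, and Strack(2021)]{KMS21}
Kleiner, A., B. Moldovanu, and P. Strack (2021): ``Extreme Points and Majorization: Economic Applications,'' \emph{Econometrica}, 89, 1557--1593.

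\bibitem[Luenberger(1997)]{Lu97}
Luenberger, D.~G. (1997): \emph{Optimization by Vector Space Methods}, Wiley.

\bibitem[Mishra and Patil(2024)]{MP}
Mishra, D., and S. Patil (2024): ``Undominated Monopoly Regulation,'' arXiv:2408.09473.

\bibitem[Mishra, Patil, and Pavan(2025)]{MPP}
Mishra, D., S. Patil, and A. Pavan (2025): ``Robust Procurement: Bayesian Design under Worst-Case Approval Constraints,'' arXiv:2512.08177. Result numbers refer to the revised version with this title.

\bibitem[Toikka(2011)]{T11}
Toikka, J. (2011): ``Ironing without Control,'' \emph{Journal of Economic Theory}, 146, 2510--2526.

\end{thebibliography}
}

\end{document}
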